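# Isostaticity and the order of the glass transition in optimization under non-convex excluded volume constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of a quadratic cost on the high dimensional sphere under the excluded volume constraints of the negative perceptron. Sclocchi and Urbani found that the replica symmetric solution of this problem becomes unstable at a critical density of constraints, and conjectured that the system is isostatic at all larger densities. We prove this in a strong form: with high probability, every local minimum has exactly as many contacts as there are degrees of freedom. We also prove that the replica symmetric energy is exact up to the critical density and wrong at every larger one. Its error grows as the cube of the distance from the critical point, so the transition is of third order. Finally, we show that in the glassy phase the Karush-Kuhn-Tucker algorithm converges from almost no initial condition. The proofs use no replicas. They rest on Gaussian comparison inequalities, applied after conditioning on a message passing iteration.

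## I. INTRODUCTION

Packings of hard particles, regularized classifiers and many other disordered systems consist of $N$ real variables that minimize a cost while obeying a comparable number of inequalities,

$$x^*=\operatorname{argmin}\{H(x):\ g_\mu(x)\ge0,\ \mu=1,\dots,M\},\qquad M/N\to\alpha .\tag{1}$$

The numbers $g_\mu$ are the gaps, and a constraint with zero gap is a contact. A minimum is hypostatic, isostatic or hyperstatic when its contacts are fewer than, as many as, or more than the degrees of freedom. If the allowed region is what remains after removing random obstacles, even a convex cost can have a glassy landscape.

Sclocchi and Urbani [1] introduced a solvable example. With the replica method they found a hypostatic, replica symmetric (RS) phase, which loses stability exactly when it becomes isostatic. They did not solve the glassy phase beyond this point, and three questions remain there:

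- *the energy*: the instability suggests that the RS energy is wrong, but does not say by how much;
- *the contacts*: it was conjectured in [1] that the whole glassy phase is isostatic;
- *the dynamics*: in the simulations of [1], the Karush-Kuhn-Tucker (KKT) algorithm appeared not to converge.

We settle the last two questions, and we settle the first near the transition up to a constant factor. The conjecture of [1] also predicts jamming criticality, that is, power laws for small gaps and forces. We do not prove that part.

## II. THE MODEL

In [1] the variables lie on the sphere of radius $\sqrt N$ and the cost is $\frac12\sum_i(x_i-1)^2$. We rescale the sphere to unit radius and set $v=(1,\dots,1)/\sqrt N$. The problem becomes

$$H(x)=N(1-v\cdot x),\qquad |x|=1,\qquad g_\mu(x)=G_\mu\cdot x-\sigma\ge0 .\tag{2}$$

Here $\sigma<0$ is fixed, and the $G_\mu$ are the rows of an $M\times N$ matrix $G$ with independent standard Gaussian entries. A point of the sphere that obeys all constraints is feasible, and the instance is SAT if such a point exists. We call $m_N$ the largest feasible value of $v\cdot x$, with $m_N=-\infty$ if there is none.

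Let $Z$ be a standard Gaussian variable, with density $\phi$ and distribution function $\Phi$. Define

$$W=\mathbb E(\sigma-Z)_+^2,\qquad m_{\rm RS}=\sqrt{1-\alpha W},\qquad \epsilon=\alpha\Phi(\sigma)-1 .\tag{3}$$

The RS solution of [1] has $m_N\simeq m_{\rm RS}$ and about $(1+\epsilon)N$ contacts, and it is stable for $\epsilon\le0$. Since $W=\Phi(\sigma)+\sigma\,\mathbb E(\sigma-Z)_+<\Phi(\sigma)$, the value $m_{\rm RS}$ is positive for $\epsilon\le0$ and for small positive $\epsilon$.

The perceptron without a cost function was studied with replicas in [2,3]. Its free energy has recently been determined rigorously [4]. At margin $-1$, isostaticity and the jamming exponents have been proved for the equilibrium measure in the limit in which the SAT/UNSAT threshold is approached [5]. The present setting differs in that we work inside the SAT phase and consider all local minima.

For problems with a cost, the closest rigorous results concern the stable side. In [6] a convex relaxation with a linear objective was analyzed, and a density was found below which its optimum lies on the sphere. In [7] the RS formula for a class of non-convex regression problems was proved under the stability condition, by matching Gordon's bound with message passing. On the unstable side, the information dimension bound of [8] forbids a hyperstatic limiting gap distribution. This is the qualitative obstruction behind part (b) of our first result, but it gives no critical exponent.

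We write w.h.p. for "with probability tending to one as $N\to\infty$ at fixed $\alpha$ and $\sigma$".

**Theorem 1 (energy).**

(a) If $\epsilon\le0$, then $m_N\to m_{\rm RS}$ in probability.

(b) If $\epsilon>0$ and $\alpha W<1$, there is $\zeta>0$ such that $m_N\le m_{\rm RS}-\zeta$ w.h.p.

(c) There are $c,C,\epsilon_0>0$, depending only on $\sigma$, such that for $0<\epsilon<\epsilon_0$ the instance is w.h.p. SAT and

$$c\,\epsilon^3\ \le\ m_{\rm RS}^2-m_N^2\ \le\ \frac43\,\frac{\Phi(\sigma)^2}{\phi(\sigma)^2}\,\epsilon^3+C\epsilon^4 .\tag{4}$$

The function $m_{\rm RS}$ is analytic across $\epsilon=0$. By (a) and (c), any limit of the energy per variable therefore has a Taylor expansion of second order there and none of third order. This is what we mean by a third order transition.

**Theorem 2 (contacts).**

(a) If $\epsilon<0$, the ground state is w.h.p. unique. Its number of contacts divided by $N$ tends to $1+\epsilon$ in probability.

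(b) If $\epsilon>0$, then w.h.p. every local minimum has exactly $N-1$ contacts, each carrying a strictly positive force.

(c) Suppose that $\epsilon>0$ and that the instances with $M$ and $M+1$ constraints are w.h.p. SAT. With probability tending to $\epsilon/\alpha$, adding one constraint makes the ground state jump to a different local minimum of the original instance.

Parts (a) confirm predictions of [1] by methods close to those of [6,7]. The remaining statements, and Theorem 3 below, concern the glassy phase.

## III. THE GROUND STATE ENERGY

The exponent in Eq. (4) has a simple heuristic reading. The RS solution has $\epsilon N$ contacts too many. These must open by an amount of order $\epsilon$, against forces of order $\epsilon$. To prove this we show that near-optimal points lie within distance $O(\epsilon)$ of a message passing iterate. We then show that the excess contacts cannot be kept closed in so small a region.

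On $\mathbb R^M$ we use $\langle y,y'\rangle=y\cdot y'/N$ and its norm $\|\cdot\|$, while $|\cdot|$ and dist are Euclidean. Functions act entrywise. A term $o(1)$ tends to zero in probability, in the norm $\|\cdot\|$ if it is a vector.

### A. Conditioning on a message passing iteration

The conditioning technique comes from [9,10]. It was combined with moment bounds in [11] and with Gaussian comparison in [12]. We derive the simple version that we need.

Fix a non-constant Lipschitz function $u$ with $\alpha\mathbb E u(Z)^2<1$, and put $m_u=\sqrt{1-\alpha\mathbb Eu(Z)^2}$. Let $Z_0,Z_1,\dots$ be independent standard Gaussians, and write $Z(a)=\sum_ja_jZ_j$.

We define unit vectors $b^t=(b^t_0,\dots,b^t_t)$, starting from $b^0=(1)$. Let $p_1,\dots,p_{t+1}$ be the Gram-Schmidt orthonormalization of $u(Z(b^0)),\dots,u(Z(b^t))$ for the scalar product $\alpha\mathbb E[XY]$, and set

$$b_0^{t+1}=m_u,\qquad u(Z(b^t))=\sum_{j=1}^{t+1}b_j^{t+1}p_j .\tag{5}$$

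By induction, $p_j$ depends only on $Z_0,\dots,Z_{j-1}$ and $b_t^t\neq0$. Thus $u(Z(b^t))$ depends on $Z_t$, and the procedure never degenerates. Moreover $b^0\cdot b^1=m_u$ and

$$b^{t+1}\cdot b^{t+2}=\psi(b^t\cdot b^{t+1}),\qquad \psi(q)=m_u^2+\alpha\,\mathbb E\,u(Z)u(Z^{(q)}),\tag{6}$$

where $Z^{(q)}$ is a standard Gaussian with correlation $q$ to $Z$. We have $\psi(1)=1$. The Hermite expansion gives, on $[0,1]$,

$$0\le\psi'(q)=\alpha\,\mathbb E\,u'(Z)u'(Z^{(q)})\le\alpha\,\mathbb Eu'(Z)^2 .$$

**Lemma 1.** *Fix $k\ge0$. One can construct orthonormal vectors $e_0=v,e_1,\dots,e_k\in\mathbb R^N$ and independent standard Gaussian vectors $\mathbf Z_0,\dots,\mathbf Z_k\in\mathbb R^M$ with the following property. Let $\mathcal F$ be the $\sigma$-field they generate. Let $\mathbf p_1,\dots,\mathbf p_k$ be the Gram-Schmidt orthonormalization of $u(\mathbf Z(b^0)),\dots,u(\mathbf Z(b^{k-1}))$, and let $\Pi$ project on their span. There is a standard Gaussian matrix $\tilde G$, independent of $\mathcal F$, such that, uniformly over unit vectors $x=\sum_ja_je_j+x_\perp$ with $x_\perp$ orthogonal to the $e_j$,*

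$$Gx=\mathbf Z(a)+V+\Pi^\perp\tilde Gx_\perp+o(1),\qquad V=\sum_{j=1}^ka_j\mathbf p_j .\tag{7}$$

*Proof.* Put $\mathbf Z_0=Ge_0$. For $j=1,\dots,k$ in turn, reveal $G^T\mathbf p_j$, let $e_j$ be the direction of its component orthogonal to $e_0,\dots,e_{j-1}$, and reveal $Ge_j$. Each query depends only on earlier ones. Hence, at each stage, the block of $G$ orthogonal on both sides to the vectors already used is conditionally standard Gaussian.

The component defining $e_j$ is therefore Gaussian, with dimension $N-j$ and variance $N$ per coordinate. This gives $\langle\mathbf p_j,Ge_j\rangle=1+o(1)$. For $i<j$ we have $\langle\mathbf p_i,Ge_j\rangle=0$, because $G^T\mathbf p_i$ lies in the span of $e_0,\dots,e_i$.

The part of $Ge_j$ orthogonal to $\mathbf p_1,\dots,\mathbf p_j$ is a fresh Gaussian vector. We complete it to $\mathbf Z_j$ with $j$ independent Gaussian coordinates, whose norm is $o(1)$. Thus $Ge_j=\mathbf Z_j+\mathbf p_j+o(1)$. Finally $\Pi Gx_\perp=0$, and we complete the last unrevealed block to $\tilde G$ in the same way. ∎

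By the law of large numbers, scalar products of functions of the $\mathbf Z_j$ converge to $\alpha$ times the corresponding expectations. In particular $\mathbf p_j=p_j(\mathbf Z_0,\dots,\mathbf Z_{j-1})+o(1)$. For $k=0$ no function $u$ is needed.

Our other tool is Gordon's inequality [13]. Let $A$ be an $n\times n'$ matrix, $\gamma\in\mathbb R^n$ and $h\in\mathbb R^{n'}$, all independent and standard Gaussian. For a compact subset $\mathcal X$ of the unit sphere, a set $\mathcal Y\subset\mathbb R^n$ and real $s,\vartheta$,

$$\Phi(-\vartheta)\,\mathbb P\Big(\min_{x\in\mathcal X}\operatorname{dist}(Ax,\mathcal Y)\le s\Big)\le\mathbb P\Big(\operatorname{dist}(\gamma,\mathcal Y)+\vartheta\le s+\max_{x\in\mathcal X}h\cdot x\Big).\tag{8}$$

This is the comparison of $f\cdot(Ax-y)+\gamma_0$ with $f\cdot(\gamma-y)-h\cdot x$, minimized over $(x,y)$ and maximized over unit $f$. The factor $\Phi(-\vartheta)$ is the probability that the independent standard Gaussian $\gamma_0$ is below $-\vartheta$.

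For $a\in\mathbb R^{k+1}$ with $|a|\le1$, put $r=\sqrt{1-|a|^2}$. Let $\Sigma_a$ be the set of unit vectors with $e_j\cdot x=a_j$ for $j\le k$. With a new standard Gaussian vector $\gamma$, set $\hat{\mathbf Z}=\mathbf Z(a)+r\gamma$, whose entries are independent standard Gaussians. We call $y\in\mathbb R^M$ *$\eta$-compatible* if $U=y-\hat{\mathbf Z}$ satisfies

$$\|\Pi U-V\|\le4\eta,\qquad\|\Pi^\perp U\|\le r+4\eta .\tag{9}$$

**Lemma 2.** *Let $\mathcal C\subset\mathbb R^M$ be $\mathcal F$-measurable. If w.h.p. $\mathcal C$ contains no $\eta$-compatible vector, then w.h.p. $\|Gx-y\|>\eta$ for all $x\in\Sigma_a$ and $y\in\mathcal C$.*

*Proof.* Suppose $\|Gx-y\|\le\eta$. By Eq. (7), outside an event of vanishing probability,

$$\|\Pi(y-\mathbf Z(a))-V\|\le2\eta,\qquad\|\Pi^\perp\tilde Gx_\perp-\Pi^\perp(y-\mathbf Z(a))\|\le2\eta .$$

For $r=0$ this already makes $y$ compatible. Otherwise, condition on $\mathcal F$ and apply Eq. (8) in the range of $\Pi^\perp$, with $\vartheta=0$. Take for $\mathcal Y$ the vectors $\Pi^\perp(y-\mathbf Z(a))/r$ with $y\in\mathcal C$ obeying the first inequality. Since $|h|\le\sqrt N(1+o(1))$ and $\Pi\gamma=o(1)$, the probability that such a pair $(x,y)$ exists is at most twice the probability that $\mathcal C$ contains a compatible vector, plus a vanishing term. ∎

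### B. The replica symmetric energy

Let $\mathcal Q=\{y:y_\mu\ge\sigma\text{ for all }\mu\}$. We call $a$ *excluded* if, for some $\eta>0$, w.h.p. $\|Gx-y\|>\eta$ for all $x\in\Sigma_a$ and $y\in\mathcal Q$.

W.h.p. $\|Gx\|\le(2+\sqrt\alpha)|x|$ for all $x$. An excluded $a$ therefore has a neighborhood that w.h.p. contains the coordinates of no feasible point. By compactness, to prove $m_N<m_*$ w.h.p. it is enough to exclude, for one fixed $k$, every $a$ with $a_0\ge m_*$. Note also that $a$ is excluded whenever one of its truncations $(a_0,\dots,a_j)$ is.

Put $F=(\sigma-\hat{\mathbf Z})_+$ and $\Delta=1-\alpha W-a_0^2$. For a compatible $y\in\mathcal Q$, Eq. (9) gives $\|U\|^2\le1-a_0^2+O(\eta)$. We also have

$$\|F\|^2=\alpha W+o(1),\qquad U-F=y-\max(\hat{\mathbf Z},\sigma).$$

Expanding $\|U\|^2$ around $F$, we find that w.h.p. every compatible $y\in\mathcal Q$ obeys

$$\|U-F\|^2+2\langle F,y-\sigma\rangle\le\Delta+O(\eta).\tag{10}$$

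Both terms on the left are non-negative, so Lemma 2 excludes every $a$ with $\Delta<0$. Hence $m_N\le m_{\rm RS}+o(1)$ if $\alpha W\le1$, and the instance is w.h.p. UNSAT if $\alpha W>1$. This is the usual Gordon bound [6,8].

For the opposite inequality we construct a feasible point by message passing followed by rounding, in the spirit of [14,15].

**Lemma 3.** *Let $u(z)\ge(\sigma-z)_+$ be Lipschitz, with $\alpha\mathbb Eu^2<1$ and $\alpha\mathbb Eu'^2<1$. Then w.h.p. the instance is SAT, and $m_N\ge m_u-o(1)$.*

*Proof.* Replace $u(z)$ by $u(z-\kappa)$ with a small $\kappa>0$. The two strict inequalities persist, $m_u$ changes arbitrarily little, and now $z+u(z)\ge\sigma+\kappa$.

The map $\psi$ is a contraction of $[0,1]$, so $b^t\cdot b^{t+1}\to1$. The unit vector $x=\sum_jb_j^{t+1}e_j$ has $v\cdot x=m_u$, and by Eq. (7)

$$Gx=\mathbf Z(b^{t+1})+u(\mathbf Z(b^t))+o(1).$$

Given $\eta>0$, take $t$ large. Then w.h.p. $\|Gx-y\|\le\eta$ for the vector $y=\mathbf Z(b^t)+u(\mathbf Z(b^t))$, whose entries are at least $\sigma+\kappa$.

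We claim that, for small $\eta$, some $x'$ with $|x'-x|\le2\eta$ has $Gx'\ge\sigma+\kappa/2$. If not, a separating hyperplane gives a unit vector $f\ge0$ with $f\cdot Gx+2\eta|G^Tf|<(\sigma+\kappa/2)|f|_1$. It follows that

$$\tfrac\kappa2|f|_1+2\eta|G^Tf|<\eta\sqrt N .\tag{11}$$

Consider the unit vectors with $|f|_1\le\zeta\sqrt N$. For them,

$$h\cdot f\le\tau\zeta\sqrt N+\Big[\sum_\mu(|h_\mu|-\tau)_+^2\Big]^{1/2},$$

which is w.h.p. at most $\sqrt N/4$ if we take $\tau$ large and then $\zeta$ small. Equation (8), with $A=G^T$, $\mathcal Y=\{0\}$ and $\vartheta=0$, shows that w.h.p. all of them have $|G^Tf|>\sqrt N/2$. This contradicts Eq. (11) once $2\eta\le\kappa\zeta$.

For small $\eta$ the point $x'/|x'|$ is then feasible, and it lies within $4\eta$ of $x$. ∎

For $\epsilon<0$ the choice $u(z)=(\sigma-z)_+$ proves Theorem 1(a). For $\epsilon\ge0$ we round off the corner of this function:

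$$u(z)=\begin{cases}\sigma-z,&z\le\sigma-\ell,\\ \ell\,e^{-(z-\sigma+\ell)/\ell},&z\ge\sigma-\ell .\end{cases}$$

Then $u(z)\ge(\sigma-z)_+$, and direct integration gives

$$\alpha\mathbb Eu'^2=1+\epsilon-\tfrac12\alpha\phi(\sigma)\ell+O(\ell^2),\qquad m_u^2=m_{\rm RS}^2-\tfrac16\alpha\phi(\sigma)\ell^3+O(\ell^4).$$

Letting $\ell\to0$ settles the case $\epsilon=0$. For small $\epsilon>0$ we can take $\ell=2\epsilon\,\Phi(\sigma)/\phi(\sigma)+O(\epsilon^2)$. This proves satisfiability and the upper bound in Eq. (4).

### C. The cost of hyperstaticity

The next lemma says that $(1+\epsilon/2)N$ prescribed constraints are very unlikely to be almost closed at the same point. Its proof uses Eq. (8) on the scale of large deviations, an idea due to Stojnic [16].

**Lemma 4.** *For every $\Gamma\ge1$ there is $c>0$ with the following property. For $0<\epsilon\le\Gamma$ there are $\eta>0$ and $N_0$ such that the following holds for $N\ge N_0$. Let $A$ be a standard Gaussian $n\times n'$ matrix with $n\ge(1+\epsilon/2)N$ and $n'\le N$. Let $z^0\in\mathbb R^n$, and let the weights $w_\mu>0$ obey $\sum_\mu w_\mu^{-2}\le\Gamma\epsilon N$. Then the set $\mathcal Y=\{z:\sum_\mu w_\mu|z_\mu-z_\mu^0|\le c\epsilon N\}$ satisfies*

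$$\mathbb P\Big(\min_{|x|=1}\operatorname{dist}(Ax,\mathcal Y)\le\eta\sqrt N\Big)\le e^{-(\Gamma+1)\epsilon N}.$$

*Proof.* Let $J(s)=(s^2-1)/2-\ln s$ and $s_1=e^{-2\Gamma-10}$. Choose $\vartheta\ge1$ large, and then $s_2<s_1$ small, so that

$$\tfrac12\vartheta^2-J(s_1+\vartheta)\le-\Gamma(\Gamma+3),\qquad1+\ln(\vartheta s_2)+2\Gamma\le-\Gamma(\Gamma+3).\tag{12}$$

Put $\theta=\sqrt{3\Gamma}$ and $c=s_2^2/\theta$. All these constants depend only on $\Gamma$.

Let $D=\operatorname{dist}(\gamma,\mathcal Y)$. Adding the constraint that defines $\mathcal Y$ with multiplier $2\theta$, and minimizing entry by entry, gives

$$D^2\ge\sum_\mu\min\{(\gamma_\mu-z^0_\mu)^2,\theta^2w_\mu^2\}-2\theta c\epsilon N .$$

For $1\le t\le s_2^{-2}$ we obtain

$$\mathbb Ee^{-tD^2/2}\le e^{\epsilon N}\prod_\mu\Big[(1+t)^{-1/2}+\frac{2}{t\theta^2w_\mu^2}\Big]\le(1+t)^{-n/2}e^{2\epsilon N},$$

where we used $2\sqrt{1+t}/t\le3$. Chernoff's bound with $1+t=s^{-2}$ then yields

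$$\mathbb P(D\le s\sqrt N)\le\exp N\big[-J(s)+\tfrac\epsilon2\ln s+2\epsilon\big],\qquad s_2\le s\le s_1 .\tag{13}$$

We also have $\mathbb P(|h|\ge s\sqrt N)\le e^{-NJ(s)}$ for $s\ge1$.

We now bound $e^{N\vartheta^2/2}\,\mathbb P(D+\vartheta\sqrt N\le|h|)$ according to the value of $s=D/\sqrt N$.

- If $s\ge s_1$, then $|h|\ge(s_1+\vartheta)\sqrt N$. By the first condition in Eq. (12), the contribution is at most $e^{-(\Gamma+3)\epsilon N}$.
- If $s\le s_2$, we use Eq. (13) at $s_2$ together with $|h|\ge\vartheta\sqrt N$. The second condition in Eq. (12) gives the same bound.
- If $s_2\le s\le s_1$, we split the range into intervals of length $1/N$. With $s'=s+\vartheta$,
$$J(s)+J(s')-\tfrac12\vartheta^2=ss'-1-\ln(ss')\ge0 .$$
The exponent per variable is therefore at most $\frac\epsilon2\ln s_1+2\epsilon+o(1)=-(\Gamma+3)\epsilon+o(1)$.

Apply Eq. (8) with threshold $\eta\sqrt N$ and with $(\vartheta+\eta)\sqrt N$ in place of $\vartheta$. The probability in the lemma is then at most

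$$\exp N\big[\eta\vartheta+\eta^2/2-(\Gamma+3)\epsilon+o(1)\big].$$

It suffices to take $\eta$ small. ∎

**Lemma 5.** *For every $L\ge1$ there is $c_L>0$, independent of $k$, with the following property. If $0<\epsilon\le L$, $0<\alpha r\le L\epsilon|a|$ and $a$ is not excluded, then $\Delta\ge c_L\,\epsilon\,r^2$.*

*Proof.* The numbers $d_\mu=(\sigma-\mathbf Z(a)_\mu)/r$ are $\mathcal F$-measurable, independent and identically distributed. Their density is at most $r/|a|\le L\epsilon/\alpha$. For $0<\kappa\le1/2$, put

$$w(d)=\kappa\max(1,|d|),\qquad w_\mu=w(d_\mu),\qquad T=\{\mu:d_\mu-\gamma_\mu\ge w_\mu\}.$$

On $T$ we have $F_\mu\ge rw_\mu$. Given $\mathcal F$, the constraints belong to $T$ independently, with probabilities $\pi(d_\mu)$, where $\pi(d)=\Phi(d-w(d))$.

Let $\mathsf s$ be the binary entropy. Gaussian decay gives an absolute constant $C_0$ such that

$$\int_{\mathbb R}(\Phi-\pi)\le C_0\kappa,\qquad\int_{\mathbb R}\mathsf s(\pi)\le C_0,\qquad\int_{\mathbb R}w^{-2}=4/\kappa^2 .$$

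Moreover $\alpha\mathbb E\Phi(d_\mu)=\alpha\Phi(\sigma)=1+\epsilon$. Choose

$$\kappa=\min\{1/2,\ 1/(4C_0L)\},\qquad\Gamma=\max\{2C_0L,\ 5L/\kappa^2\}.$$

By the density bound and the law of large numbers, the following hold w.h.p.:

- $\sum_\mu w_\mu^{-2}\le\Gamma\epsilon N$;
- $|T|\ge(1+\epsilon/2)N$;
- the realized set $T$ has conditional probability at least $e^{-\Gamma\epsilon N}$ given $\mathcal F$.

Let $\mathcal T$ be the family of sets with the last two properties. It is $\mathcal F$-measurable and has at most $e^{\Gamma\epsilon N}$ members.

Let $c_L$ be the constant of Lemma 4 for this $\Gamma$, and suppose that $\Delta<c_L\epsilon r^2$. Let $\mathcal C_0$ be the set of $y\in\mathcal Q$ such that

$$\sum_{\mu\in T'}w_\mu(y_\mu-\sigma)/r\le c_L\epsilon N\quad\text{for some }T'\in\mathcal T .\tag{14}$$

For small $\eta$, Eq. (10) shows that w.h.p. every compatible $y\in\mathcal Q$ obeys Eq. (14) with $T'=T$. By Lemma 2, w.h.p. no $Gx$ with $x\in\Sigma_a$ is within $\eta$ of $\mathcal Q\setminus\mathcal C_0$.

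Suppose instead that $Gx$ is within $\eta$ of some $y\in\mathcal C_0$. W.h.p. the vector $\Pi\tilde Gx_\perp$ lies in a $k$-dimensional ball of bounded radius. We approximate it by a point $\omega$ of an $\eta$-net, whose size does not depend on $N$. By Eq. (7),

$$\big\|\tilde Gx_\perp/r-z^0-(y-\sigma)/r\big\|\le3\eta/r,\qquad z^0=(\sigma-\mathbf Z(a)-V+\omega)/r .$$

Restricted to the rows in $T'$, this is the event of Lemma 4 when $\eta$ is small. Given $\mathcal F$, it has probability at most $e^{-(\Gamma+1)\epsilon N}$ for each $T'$ and $\omega$. The union bound over these tends to zero. Thus $a$ is excluded. ∎

Theorem 1(b) follows by taking $k=0$. For $m_{\rm RS}/2\le a_0\le m_{\rm RS}$ we have $r^2\ge\alpha W$, and Lemma 5 applies with one value of $L$ depending on $\alpha$ and $\sigma$. All $a_0\ge m_{\rm RS}/2$ with $\Delta<c_L\epsilon\alpha W$ are therefore excluded.

### D. The order of the transition

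For $k=0$ the constant $L$ diverges as $\epsilon\to0$. To keep it bounded we choose the number of conditioning steps so that $r$ is of order $\epsilon$. Constants in this subsection depend only on $\sigma$, and $\epsilon>0$ is small.

Take $u(z)=(\sigma-z)_+$, so that $m_u=m_{\rm RS}$, and fix $k>\epsilon^{-3}$. Suppose that $a$ is not excluded, that $a_0\ge0$, and that $\Delta\le\epsilon^3$. We know that $\Delta\ge0$. For every $\eta$, Lemma 2 shows that a compatible $y\in\mathcal Q$ exists with probability not tending to zero. Inequalities between deterministic quantities that follow from Eqs. (9) and (10) therefore hold in the limit $N\to\infty$, $\eta\to0$. We omit the vanishing errors below.

*The overlap with the iterates grows.* Let $R_t=a\cdot b^t$ and $u_t=u(\mathbf Z(b^t))$. For $t<k$ the vector $u_t$ is in the range of $\Pi$, so

$$R_{t+1}=a_0m_{\rm RS}+\langle V,u_t\rangle=a_0m_{\rm RS}+\langle F,u_t\rangle+\langle U-F,u_t\rangle .$$

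Here $\langle F,u_t\rangle=\psi(R_t)-m_{\rm RS}^2$ and $m_{\rm RS}^2-a_0m_{\rm RS}\le\Delta$. Also $u_t\ge0$, and $U-F\ge0$ wherever $\hat{\mathbf Z}\le\sigma$. Equation (10) and the Cauchy-Schwarz inequality give

$$R_{t+1}\ge\psi(R_t)-\Delta-\sqrt{\Delta B(R_t)},\qquad B(q)=\alpha\,\mathbb E\big[u(Z)^2\,1_{Z^{(q)}>\sigma}\big].\tag{15}$$

For $q=1-\delta\in[0,1]$, write $Z=X-Y$ and $Z^{(q)}=X+Y$. The variables $X$ and $Y$ are independent Gaussians, with variances $1-\delta/2$ and $\delta/2$. The event $Z<\sigma<Z^{(q)}$ is $|X-\sigma|<Y$. Its probability is at least a constant times $\sqrt\delta$, and on it $u(Z)\le2Y$. Since

$$1-\psi'(q)=-\epsilon+\alpha\,\mathbb P(Z<\sigma<Z^{(q)}),$$

we obtain

$$\psi(q)-q\ge c_1\delta^{3/2}-\epsilon\delta,\qquad B(q)\le C_1\delta^{3/2}.\tag{16}$$

Choose a large constant $\Lambda\ge2\alpha$. Whenever $R_t\ge0$ and $1-R_t\ge\Lambda\epsilon^2$, Eqs. (15) and (16) give

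$$R_{t+1}-R_t\ge\tfrac12c_1(1-R_t)^{3/2}\ge\epsilon^3 .$$

Since $R_0=a_0\ge0$ and $R_k\le1$, this cannot continue for $k$ steps. Some $t\le k$ therefore has $1-R_t<\Lambda\epsilon^2$. Writing $r_j^2=1-\sum_{i\le j}a_i^2$, we get

$$r_t^2\le1-R_t^2\le2\Lambda\epsilon^2 .\tag{17}$$

*The remainder cannot drop abruptly.* Let $1\le j\le k$ with $r_{j-1}>0$, and put

$$\gamma'=\Big(\hat{\mathbf Z}-\sum_{i<j}a_i\mathbf Z_i\Big)\Big/r_{j-1}.$$

This is a standard Gaussian vector independent of $\mathbf Z_0,\dots,\mathbf Z_{j-1}$. It is thus asymptotically orthogonal to $\mathbf p_1,\dots,\mathbf p_j$. By Eq. (9), the part of $U$ orthogonal to these vectors has norm at most $r_j$, so $|\langle U,\gamma'\rangle|\le\sqrt\alpha\,r_j$.

Gaussian integration by parts gives $\langle F,\gamma'\rangle=-(1+\epsilon)r_{j-1}$. Since $\|U-F\|\le\sqrt\Delta$, we conclude that

$$r_{j-1}\le\sqrt\alpha\,\big(r_j+\sqrt\Delta\big).\tag{18}$$

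*Conclusion.* Let $j$ be the first index with $r_j\le\sqrt{2\Lambda}\,\epsilon$. It exists by Eq. (17), and $j\ge1$ because $r_0^2\ge\alpha W$. Equation (18) gives $r_j\ge2\epsilon-\epsilon^{3/2}\ge\epsilon$.

The truncation $(a_0,\dots,a_j)$ is not excluded, has the same $\Delta$, and has norm at least $1/2$. Lemma 5 applies to it with a constant $L$ depending only on $\sigma$, and gives $\Delta\ge c_L\epsilon^3$.

Thus, for $0<c<\min(1,c_L)$, every $a$ with $a_0\ge(m_{\rm RS}^2-c\epsilon^3)^{1/2}$ is excluded. This proves the lower bound in Eq. (4) and completes the proof of Theorem 1.

## IV. THE NUMBER OF CONTACTS

### A. Stationary points at finite size

For a set $S$ of at most $N$ constraints, let $x_S$ be the solution of $G_Sx=\sigma$ of smallest norm. Let $v_S$ be the projection of $v$ on $\ker G_S$. Almost surely the rows of $G_S$ are independent, $|x_S|\ne1$, and $v_S\ne0$ if $|S|<N$.

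It follows that a point $x$ of the sphere has at most $N-1$ contacts, and that their rows together with $x$ are linearly independent. Every local minimum is therefore a KKT point, that is, a feasible point with unique multipliers such that

$$v+G^Tf/N=\lambda x,\qquad f_\mu\ge0,\qquad f_\mu g_\mu=0 .\tag{19}$$

Let $S$ be the support of the forces $f$. Projecting Eq. (19) on $\ker G_S$ gives $v_S=\lambda(x-x_S)$. Hence $\lambda\neq0$ and

$$x=x_S+\operatorname{sign}(\lambda)\sqrt{1-|x_S|^2}\;v_S/|v_S| .\tag{20}$$

There are thus finitely many KKT points. The two candidates in Eq. (20) depend only on the rows in $S$, so almost surely they have no other contacts. Every contact then carries a positive force.

If $\lambda<0$, the point in Eq. (20) minimizes $v\cdot x$ on the sphere $\{|x|=1,\ G_Sx=\sigma\}$, which has dimension $N-1-|S|$. If this dimension is positive, a small displacement along that sphere stays feasible and lowers $H$. Therefore *a local minimum with $\lambda<0$ has exactly $N-1$ contacts.*

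This is the familiar mechanism by which a destabilizing prestress enforces isostaticity; see for instance [17]. It remains to control the sign of $\lambda$ at all minima at once.

### B. The glassy phase

Let $P=\{x\in\mathbb R^N:Gx\ge\sigma\}$. Maximizing $v\cdot x$ over the points of $P$ with norm $\rho$ is problem (2) with margin $\sigma/\rho$. By Theorem 1(a), when $\alpha\Phi(\sigma/\rho)\le1$ the maximum converges to $m(\rho)>0$, where

$$m(\rho)^2=\rho^2-\alpha\mathbb E(\sigma-\rho Z)_+^2,\qquad\frac{d\,m(\rho)^2}{d\rho}=2\rho\,[1-\alpha\Phi(\sigma/\rho)] .\tag{21}$$

Let $\epsilon>0$, and define $\rho_*<1$ by $\alpha\Phi(\sigma/\rho_*)=1$. The expression for $m(\rho)^2$ decreases strictly on $[\rho_*,1]$, so $m(\rho_*)^2>1-\alpha W$. Together with the Gordon bound, this gives a constant $c'>0$ such that w.h.p. some $x'\in P$ has $|x'|<1$ and $v\cdot x'\ge m_N+c'$.

At any KKT point $x$, Eq. (19) then yields

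$$c'\le v\cdot(x'-x)=-\lambda(1-x\cdot x')-\frac1N\sum_\mu f_\mu g_\mu(x')\le-\lambda(1-x\cdot x').$$

Since $0<1-x\cdot x'<2$, w.h.p.

$$\lambda\le-c'/2\quad\text{at every KKT point.}\tag{22}$$

This proves Theorem 2(b).

For part (c) we use an exchange argument known from the theory of linear programming [18]. Break any ties between ground states lexicographically. The old ground state violates the new constraint with probability $\Phi(\sigma)+o(1)$. If it does not, it remains the ground state, and the new constraint is almost surely not a contact.

By part (b) and the symmetry between constraints, the new constraint is a contact of the new ground state with probability $(N-1)/(M+1)+o(1)$. The remaining possibility is that the ground state moves without touching the new constraint. It is then a different local minimum of the old instance. This happens with probability tending to $\Phi(\sigma)-1/\alpha=\epsilon/\alpha$.

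### C. The replica symmetric phase

Let $\epsilon<0$. By Eq. (21) with $\rho$ slightly above one, w.h.p. some $x'\in P$ outside the unit ball has $v\cdot x'>m_N$.

Consider the convex problem of maximizing $v\cdot x$ over the intersection of $P$ with the unit ball. A maximizer inside the ball would maximize $v\cdot x$ over all of $P$. The segment joining it to $x'$ would then contain a feasible point with $v\cdot x>m_N$, which is impossible. All maximizers thus lie on the sphere, and by convexity there is only one. It is the ground state. Its multiplier $\lambda$ is non-negative, hence positive.

Let $K$ be its number of contacts. Take $k=0$ and $a_0=m_{\rm RS}$ in Eq. (10). A compatible $y\in\mathcal Q$ is then within $O(\sqrt\eta)$ of $\max(\hat{\mathbf Z},\sigma)$. For any $\zeta>0$ and small $\eta$, it has at most $(1+\epsilon+\zeta)N$ entries equal to $\sigma$. The ground state is within $o(1)$ of $\Sigma_a$, so Lemma 2 gives $K/N\le1+\epsilon+o(1)$.

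Conversely, in the convex problem a constraint is a contact whenever the optimum computed without it violates it. That optimum is independent of the omitted row, and w.h.p. it is unique and lies on the sphere. Hence $\mathbb EK/N\ge\alpha\Phi(\sigma)-o(1)$. Since $K\le N$, the two bounds prove Theorem 2(a).

## V. KARUSH-KUHN-TUCKER DYNAMICS

In our normalization, the algorithm of [1] reads

$$\dot x=v+G^Tf/N-\lambda(t)x,\qquad\dot f_\mu=-f_\mu\,g_\mu(x),\tag{23}$$

where $\lambda(t)=v\cdot x+f\cdot Gx/N$ keeps $x$ on the sphere. The initial forces are positive, and in [1] they equal one.

**Theorem 3.** *If $\epsilon<0$, the ground state with its forces is w.h.p. a locally exponentially stable fixed point of Eq. (23). If $\epsilon>0$, then w.h.p. the following holds for every $f(0)>0$: the set of initial points $x(0)$ for which $(x(t),f(t))$ converges has measure zero on the sphere.*

*Proof.* The limit of a convergent trajectory is a fixed point with $f\ge0$. It has no negative gap, since the corresponding force would diverge. It is therefore a KKT point. Let $S$ be its set of contacts.

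We linearize Eq. (23) there. The forces outside $S$ obey $\delta\dot f_\mu=-g_\mu\delta f_\mu$ with $g_\mu>0$. On the invariant subspace where they vanish, put $\xi_\mu=\delta f_\mu/\sqrt{Nf_\mu}$ for $\mu\in S$. Then

$$\delta\dot x=-\lambda\,\delta x+\mathsf B^T\xi,\qquad\dot\xi=-\mathsf B\,\delta x,$$

where $\mathsf B$ is the matrix with rows $\sqrt{f_\mu/N}\,G_\mu$, restricted to the tangent space of the sphere.

By Sec. IV A, $\mathsf B$ has full row rank. The eigenvalues on this subspace are $-\lambda$, on the kernel of $\mathsf B$, and the roots of

$$z^2+\lambda z+\omega^2=0,\tag{24}$$

where $\omega>0$ runs over the singular values of $\mathsf B$. Thus $\lambda$ acts as a friction coefficient. For $\lambda>0$ all eigenvalues have negative real part, and Sec. IV C gives the first statement.

For $\epsilon>0$, Eq. (22) shows that all eigenvalues on this subspace have positive real part, at every KKT point. These fixed points are hyperbolic. By the stable manifold theorem, their local stable manifolds are $C^1$ graphs

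$$(x,f_S)=\Psi(f_{S^c}),\tag{25}$$

defined for small $f_{S^c}$. A convergent trajectory satisfies Eq. (25) at all large integer times.

Since $f(0)$ is fixed, we must still check that the allowed initial conditions do not lie inside such a manifold. First, w.h.p. every KKT point has $|S|\ge2$. Indeed, Eq. (20) gives at most $2(M+1)$ candidates with $|S|\le1$, and each is feasible with probability at most $(1-\Phi(\sigma))^{M-1}$.

Next, put $y(t)=\int_0^tx(s)\,ds$. Then

$$f_\mu(t)=f_\mu(0)\,e^{\sigma t-G_\mu\cdot y(t)},$$

so $(x,y)$ follows a smooth, time-dependent flow on a manifold of dimension $2N-1$. At a fixed time, Eq. (25) consists of $N-1+|S|$ equations for $(x,y)$. In local coordinates their differential is

$$(\delta x,\delta y)\mapsto\big(\delta x,\,-\operatorname{diag}(f_S)\,G_S\,\delta y\big)+O(|f_{S^c}|)\,|\delta y| .$$

This map is onto in a small enough neighborhood of the fixed point. The solutions therefore form a manifold of dimension $N-|S|\le N-2$.

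The preimage of this manifold under the flow has the same dimension. It meets the $(N-1)$-dimensional set of initial conditions $\{|x|=1,\ y=0\}$ in a null set. A union over the integer times and the finitely many KKT points completes the proof. ∎

The failure of the algorithm thus does not rely on soft modes. By Eqs. (22) and (24), every KKT point of the glassy phase has an unstable direction with growth rate at least $c'/4$, uniformly in $N$.

## VI. CONCLUSIONS

We have shown that the line $\alpha\Phi(\sigma)=1$ is the exact phase boundary of the optimization problem of [1]. Below it the ground state is unique and hypostatic, and its energy is the RS one. Above it every local minimum is exactly isostatic, and the KKT algorithm almost never converges. The RS energy is wrong throughout this phase, and near the line its error is of order $\epsilon^3$.

We have not identified the constant in front of $\epsilon^3$, nor proved that $m_N$ has a limit in the glassy phase. Theorem 3 excludes convergence but does not establish chaos. It also remains open whether the small gaps and forces of the ground state follow the power laws proved at the jamming point in [5].
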